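\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{Condorcet fans and a Motzkin bound for Condorcet domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Peng identified the closed Condorcet domains of a finite Coxeter group with Condorcet root posets. We show that their bijection holds for a real hyperplane arrangement exactly when the arrangement is clean. For simplicial arrangements, and so for all finite Coxeter groups, we refine it geometrically: the elements of a closed Condorcet domain index the cones of a simplicial fan spanned by roots. It follows that the maximum size $f(n)$ of a Condorcet domain on $n$ alternatives is at most the Motzkin number $M_n\le 3^{n-1}$. The best previous bound, due to Raz, was $c^n$ for an unspecified constant $c$, and Abello had conjectured the bound $4^{n-1}$. We obtain similar bounds in types $B$ and $D$. We also prove that $f(n+1)\le 4f(n)$, which is the first nontrivial case of a conjecture of Fishburn.
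\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Majority voting among three or more alternatives can produce cycles. A set of linear orders is a \emph{Condorcet domain} if no cycle can occur as long as every voter chooses an order from the set. A long-standing problem is to find the maximum size $f(n)$ of a Condorcet domain on $n$ alternatives; see the survey \cite{Mon}. The values of $f(n)$ are known for $n\le 8$, and the best lower bound is $f(n)=\Omega(2.198139^n)$, due to Karpov, Markstr\"om, Riis and Zhou \cite{KMRZ}. Much less is known from above. Raz \cite{Raz} proved that $f(n)\le c^n$ for an unspecified constant $c$. Abello \cite{Abe} conjectured that $f(n)\le 4^{n-1}$ (see also \cite{Mon}), and Fishburn \cite{Fis} conjectured that
\begin{equation}\label{eq:fishburn}
f(n+m)\le f(n+1)\,f(m+1)\qquad\text{for all } n,m\ge1.
\end{equation}

Recently Gao and Peng \cite{GP} defined Condorcet domains in every finite Coxeter group. Their main theorem is a bijection between closed Condorcet domains and certain preorders on the roots. In this paper we find the exact range of this bijection and strengthen its conclusion: the preorder determines a simplicial fan with one cone for each element of the domain. Counting lattice points in the fan then bounds $f(n)$.

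Let $\Phi$ be a finite set of nonzero vectors spanning a Euclidean space of dimension $r$, with $\Phi\cap\R\alpha=\{\alpha,-\alpha\}$ for all $\alpha\in\Phi$. We call its elements \emph{roots}. Let $W$ be the set of chambers of the arrangement $\{\alpha^\perp\mid\alpha\in\Phi\}$. The \emph{inversion set} of $w\in W$ is
\[
I(w):=\{\alpha\in\Phi\mid \langle\alpha,x\rangle<0\text{ for }x\in w\}.
\]
When $\Phi$ is a root system, $W$ is identified with its Coxeter group, and this is the convention of \cite{GP}. A \emph{half set} is a set $I$ with $I\sqcup -I=\Phi$. A \emph{root-triple} is a set of three roots satisfying a linear relation with positive coefficients. Every inversion set is a half set containing no root-triple. Following \cite{BS}, we call $\Phi$ \emph{clean} if the converse holds. We call $\Phi$ \emph{simplicial} if every chamber is a simplicial cone. Finite root systems are simplicial, and simplicial implies clean (Theorem~\ref{thm:known}).

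\begin{defin}[{\cite{GP}}]\label{def:condorcet}
A nonempty set $D\subseteq W$ is a \emph{Condorcet domain} if every root-triple contains two roots that do not lie together in $I(w)$ for any $w\in D$.
\end{defin}

In type $A_{n-1}$ this is the classical notion for $n$ alternatives. Suppose that finitely many voters each choose an element of $D$, and that no root is inverted by exactly half of them. The roots inverted by more than half of them form the \emph{majority set}. The domain $D$ is \emph{closed} if it contains every chamber whose inversion set is such a majority set.

For a nonempty $D\subseteq W$ put $D(\alpha):=\{w\in D\mid\alpha\in I(w)\}$. Let $\varphi(D)$ be the preorder on $\Phi$ in which $\alpha\le\beta$ when $D(\alpha)\supseteq D(\beta)$. For a preorder $P$ on $\Phi$, let $\psi(P)$ be the set of chambers $w$ such that $I(w)$ is an order ideal of $P$. Condorcet root posets are recalled in Definition~\ref{def:poset}. For root systems, the bijection in our first theorem is \cite[Theorem 1.3 and Corollary 1.4]{GP}.

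\begin{theorem}\label{thm:bijection}
The maps $\varphi$ and $\psi$ are mutually inverse bijections between closed Condorcet domains and Condorcet root posets if and only if $\Phi$ is clean. In that case, for every Condorcet domain $D$, the smallest closed Condorcet domain containing $D$ is $\psi(\varphi(D))$.
\end{theorem}

We now describe the fan. Fix a closed Condorcet domain $D$ and a base chamber $b\in D$. Put $\Phi^+:=\Phi\setminus I(b)$ and $N(w):=I(w)\cap\Phi^+$. A \emph{class} is an equivalence class of $\varphi(D)$ contained in $N(w)$ for some $w\in D$. The classes form a poset $Q$ under the order of $\varphi(D)$. Two classes \emph{cross} if they are incomparable and both lie in $N(w)$ for some $w\in D$. The \emph{crossing complex} $\Delta$ consists of all sets of pairwise crossing classes, including the empty set. For $w\in D$, let $K(w)$ be the set of maximal classes contained in $N(w)$. The following is our main theorem.

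\begin{theorem}\label{thm:fan}
Let $\Phi$ be simplicial, let $D$ be a closed Condorcet domain, and let $b\in D$.
\begin{enumerate}
\item The map $w\mapsto K(w)$ is a bijection from $D$ to $\Delta$.
\item If $K,K'\in\Delta$ are disjoint, then some chamber $z\in W$ inverts every root in the classes of $K$ and no root in the classes of $K'$.
\item Choose any root $\alpha_C$ in each class $C$. Then the cones $\cone\{\alpha_C\mid C\in K(w)\}$, for $w\in D$, are distinct and form a simplicial fan. Moreover, the map
\[
\sigma(w):=\sum_{C\in K(w)}\alpha_C
\]
is injective on $D$.
\end{enumerate}
\end{theorem}

Part (1) is an instance of the standard description of a median graph by its crossing classes; see \cite{BC,Rol}. The new content is in (2) and (3), which use the geometry of the roots. The fan resembles the positive part of a cluster fan \cite{FZ}.

For a suitable choice of the roots $\alpha_C$, the vectors $\sigma(w)$ are short. Let $L_n$ be the number of vectors in $\{-1,0,1\}^n$ whose partial sums are all nonnegative. The \emph{Motzkin number} $M_n$ counts those among them with total sum $0$. It is classical that $M_n=\Theta(3^nn^{-3/2})$ and $L_n=\Theta(3^nn^{-1/2})$.

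\begin{theorem}\label{thm:motzkin}
For all $n\ge1$ we have $f(n)\le M_n\le 3^{n-1}$.
\end{theorem}

This proves Abello's conjecture with a smaller base. The bound is attained for $n\le4$:
\[
\begin{tabular}{ccccccccc}\toprule
$n$&1&2&3&4&5&6&7&8\\\midrule
$f(n)$&1&2&4&9&20&45&100&224\\
$M_n$&1&2&4&9&21&51&127&323\\\bottomrule
\end{tabular}
\]
The closest earlier explicit bounds that we know concern domains of tiling type \cite{DKK}, whose elements are the cutpaths of a pseudoline arrangement. Knuth \cite{Knu} bounded the number of cutpaths by $3^n$, and Felsner and Valtr \cite{FV} improved this to $4n\cdot2.487^n$. Their arguments use planarity. For large $n$ the latter bound remains better on that subclass, while Theorem~\ref{thm:motzkin} applies to every Condorcet domain.

The same method covers the other classical types.

\begin{theorem}\label{thm:BD}
A Condorcet domain of type $B_n$ has at most $L_n$ elements, and this bound is attained for $n=2,3$. A Condorcet domain of type $D_n$ has at most $nL_{n-1}$ elements.
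\end{theorem}

Finally we consider Fishburn's conjecture, which is trivial for $m=1$. Since $f(3)=4$, the next theorem proves it for $m=2$ and all $n$.

\begin{theorem}\label{thm:ratio}
For all $n\ge2$ we have $f(n)\le\frac{4n}{n+2}\,f(n-1)$.
\end{theorem}

We do not prove \eqref{eq:fishburn} in general, and we do not determine the exponential growth rate of $f(n)$, which now lies between $2.198139$ and $3$.

The paper is arranged as follows. Section~\ref{sec:poset} treats Condorcet root posets and proves Theorem~\ref{thm:bijection}. Section~\ref{sec:fan} constructs the fan and proves Theorem~\ref{thm:fan}. Section~\ref{sec:size} deduces Theorems~\ref{thm:motzkin} and~\ref{thm:BD}, and Section~\ref{sec:delete} proves Theorem~\ref{thm:ratio}.

\section{Condorcet root posets}\label{sec:poset}

The arguments in this section are shortened forms of those in \cite[Section 2]{GP}, arranged to show where cleanliness is needed.

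\subsection{Basic settings}
We rely on two published results about simplicial arrangements.

\begin{theorem}\label{thm:known}
Let $\Phi$ be simplicial.
\begin{enumerate}
\item {\rm(McConville \cite[Theorem 1.1]{McC})} $\Phi$ is clean.
\item {\rm(Bj\"orner--Edelman--Ziegler \cite[Theorem 3.4]{BEZ})} For every chamber $m$, the set $W$, ordered by inclusion of the sets $I(x)\setminus I(m)$, is a lattice.
\end{enumerate}
\end{theorem}

For root systems both statements are classical, and the second says that the weak order is a lattice.

\begin{defin}\label{def:poset}
A \emph{Condorcet root poset} is a preorder on $\Phi$ with the following properties.
\begin{itemize}
\item[(P1)] If $\alpha\le\beta$, then $-\beta\le-\alpha$.
\item[(P2)] No root is equivalent to its negative. If $\gamma\le-\gamma$, then $\gamma\le\alpha$ for all $\alpha\in\Phi$.
\item[(P3)] Every root-triple contains distinct roots $\alpha,\beta$ with $\alpha\ge-\beta$.
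\end{itemize}
An order ideal that is a half set is called \emph{symmetric}.
\end{defin}

\begin{remark}
In place of (P3), \cite[Definition 2.1]{GP} asks that every root-triple $T$ have a labelling $\{\alpha,\beta,\gamma\}$ in which $\alpha\ge-\gamma\ge\beta$, or $\alpha$ is equivalent to $-\gamma$. This implies (P3). Conversely, apply (P3) to $T$ and to $-T$, and use (P1). If the two pairs obtained agree up to sign, we get the second alternative. Otherwise they share one root $\gamma$ up to sign, and we get the first.
\end{remark}

The \emph{majority} of three sets consists of the elements lying in at least two of them. We will use the usual Helly property of majorities.

\begin{lemma}\label{lem:helly}
Let $\mathcal I$ be a nonempty family of subsets of $\Phi$ that contains the majority of any three of its members. Let $A\subseteq\Phi$, and suppose that any two elements of $A$, possibly equal, lie in a common member of $\mathcal I$. Then $A$ is contained in a member of $\mathcal I$.
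\end{lemma}
\begin{proof}
Induct on $|A|$, the case $|A|\le2$ being the hypothesis. Otherwise choose distinct $\alpha_1,\alpha_2,\alpha_3\in A$ and members $I_j\supseteq A\setminus\{\alpha_j\}$. The majority of $I_1,I_2,I_3$ contains $A$.
\end{proof}

\subsection{Relations with Condorcet domains}

\begin{lemma}\label{lem:phi}
Let $D\subseteq W$ be nonempty. Then $\varphi(D)$ satisfies {\rm(P1)} and {\rm(P2)}, and $D\subseteq\psi(\varphi(D))$. If $\Phi$ is clean, the following are equivalent:
\begin{enumerate}
\item $D$ is a Condorcet domain;
\item $\varphi(D)$ satisfies {\rm(P3)};
\item for all $u,v,w\in D$, the majority of $I(u),I(v),I(w)$ is an inversion set.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertions follow from the definition of $\varphi$ and from $D(-\alpha)=D\setminus D(\alpha)$. For the same reason,
\begin{equation}\label{eq:conflict}
\alpha\ge-\beta\text{ in }\varphi(D)\quad\Longleftrightarrow\quad D(\alpha)\cap D(\beta)=\emptyset.
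\end{equation}
Hence (1) and (2) are equivalent.

The majority of $I(u),I(v),I(w)$ is a half set, and any two of its elements lie together in one of the three sets. So under (1) it contains no root-triple, and cleanliness gives (3). If (1) fails, the three pairs in some root-triple lie in $I(u)$, $I(v)$ and $I(w)$ for some $u,v,w\in D$. The majority then contains this root-triple, so (3) fails.
\end{proof}

In particular, if $\Phi$ is clean and $D$ is a closed Condorcet domain, then Lemma~\ref{lem:helly} applies to $\{I(w)\mid w\in D\}$.

\begin{lemma}\label{lem:extend}
A Condorcet root poset has at least one symmetric order ideal. Moreover, $\alpha\le\beta$ if and only if every symmetric order ideal containing $\beta$ contains $\alpha$.
\end{lemma}
\begin{proof}
Call $A\subseteq\Phi$ \emph{consistent} if $\alpha\not\ge-\beta$ for all $\alpha,\beta\in A$, possibly equal. We claim that a maximal consistent set $A$ is a symmetric order ideal.

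It cannot contain both $\gamma$ and $-\gamma$. Suppose that it contains neither. By maximality and (P1), there are $\alpha\in A\cup\{\gamma\}$ and $\beta\in A\cup\{-\gamma\}$ with $\beta\ge\gamma\ge-\alpha$. This contradicts consistency if $\alpha,\beta\in A$, and it contradicts (P2) if $\alpha=\gamma$ and $\beta=-\gamma$. In the two remaining cases we get $\beta\ge\gamma\ge-\gamma\ge-\beta$ with $\beta\in A$, or $\alpha\ge-\gamma\ge\gamma\ge-\alpha$ with $\alpha\in A$. Both contradict consistency, so $A$ is a half set. If $\beta\le\alpha\in A$, then $-\beta\notin A$ by consistency, so $\beta\in A$. This proves the claim.

The empty set is consistent, so symmetric order ideals exist. Now let $\alpha\not\le\beta$. By (P1) and (P2), neither $\alpha\le-\alpha$ nor $-\beta\le\beta$ holds. Thus $\{-\alpha,\beta\}$ is consistent, and it extends to a symmetric order ideal containing $\beta$ but not $\alpha$. The other implication is immediate.
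\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Suppose that $\Phi$ is clean, and let $P$ be a Condorcet root poset. By (P3), a symmetric order ideal contains no root-triple, so it is an inversion set. Lemma~\ref{lem:extend} now shows that $\psi(P)\ne\emptyset$ and $\varphi(\psi(P))=P$. By Lemma~\ref{lem:phi}, $\psi(P)$ is a Condorcet domain. If $\alpha\le\beta$, every voter who inverts $\beta$ also inverts $\alpha$. Hence majority sets are order ideals, and $\psi(P)$ is closed.

Next let $D$ be a closed Condorcet domain. Then $\varphi(D)$ is a Condorcet root poset by Lemma~\ref{lem:phi}. Let $I$ be one of its symmetric order ideals. For $\alpha,\beta\in I$ we have $\alpha\not\ge-\beta$, so $D(\alpha)\cap D(\beta)\ne\emptyset$ by \eqref{eq:conflict}. Lemma~\ref{lem:helly} gives $w\in D$ with $I\subseteq I(w)$, and equality holds because both are half sets. Thus $\psi(\varphi(D))=D$.

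For an arbitrary Condorcet domain $D$, the domain $\psi(\varphi(D))$ is closed and contains $D$. If $D'\supseteq D$ is a closed Condorcet domain, then every relation of $\varphi(D')$ holds in $\varphi(D)$. Hence $\psi(\varphi(D))\subseteq\psi(\varphi(D'))=D'$.

Finally, suppose that $\Phi$ is not clean. Let $I$ be a half set that contains no root-triple and is not an inversion set. Define $P$ by declaring $\alpha\le\beta$ when $\alpha\in I$ or $\beta\notin I$. Then (P1) and (P2) hold. Every root-triple has a root outside $I$, and that root lies above all roots, so (P3) holds. The only symmetric order ideal of $P$ is $I$. Therefore $\psi(P)$ is empty and is not a Condorcet domain.
\end{proof}

\section{Fans and Condorcet root posets}\label{sec:fan}

Throughout this section $\Phi$ is simplicial, $D$ is a closed Condorcet domain, and $b\in D$. We identify a set of classes with its union when convenient. For $w\in D$, any root equivalent to a root of $N(w)$ lies in $I(w)\setminus I(b)=N(w)$. So $N(w)$ is a union of classes, and these classes form an order ideal of $Q$.

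\subsection{The crossing complex}

\begin{lemma}\label{lem:down}
Let $w\in D$, and let $J\subseteq N(w)$ be an order ideal of $Q$. Then $J=N(u)$ for some $u\in D$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:helly} to the half set $J\cup-(\Phi^+\setminus J)$. Two roots of $J$ lie in $I(w)$, and two roots of $-(\Phi^+\setminus J)$ lie in $I(b)$.

Now let $\alpha\in J$ and $\gamma\in\Phi^+\setminus J$. If $\gamma\le\alpha$, then $\gamma\in N(w)$, so $\gamma$ lies in a class below that of $\alpha$. This would give $\gamma\in J$. Hence $\gamma\not\le\alpha$, which means that some element of $D$ inverts both $\alpha$ and $-\gamma$. By Lemma~\ref{lem:helly}, the half set equals $I(u)$ for some $u\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}{\rm(1)}]
The set $K(w)$ belongs to $\Delta$. It generates the ideal $N(w)$, so it determines $w$. Conversely, let $K\in\Delta$. By Lemma~\ref{lem:helly}, $K\subseteq N(w)$ for some $w\in D$. By Lemma~\ref{lem:down}, the ideal generated by $K$ is $N(u)$ for some $u\in D$. Since $K$ is an antichain, $K(u)=K$.
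\end{proof}

\subsection{Separating two faces}
The key step is to use the lattice structure of $W$ based at a chamber that depends on the two faces, rather than at $b$.

\begin{lemma}\label{lem:four}
Fix a chamber $m$ and write $S(x):=I(x)\setminus I(m)$. Let $x_1,x_2,y_1,y_2$ be chambers with $S(x_i)\cap S(y_j)=\emptyset$ for all $i,j$. Then there is a chamber $z$ such that $S(z)$ contains $S(x_1)\cup S(x_2)$ and is disjoint from $S(y_1)\cup S(y_2)$.
\end{lemma}
\begin{proof}
Let $z$ be the join of $x_1$ and $x_2$ in the lattice of Theorem~\ref{thm:known}(2). The opposite chamber $-y_j$ satisfies $S(-y_j)=(\Phi\setminus I(m))\setminus S(y_j)$. So $-y_j$ is an upper bound for $x_1$ and $x_2$, and therefore $S(z)\subseteq S(-y_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}{\rm(2)}]
Take $u,u'\in D$ with $K(u)=K$ and $K(u')=K'$, and put $J:=N(u)\cap N(u')$. Let $A$ be the union of the classes of $K$ contained in $J$, and let $A'$ be the union of the classes of $K'$ contained in $J$. These classes are maximal in $J$, because they are maximal in $N(u)$ or in $N(u')$. Thus $J$, $J\setminus A$ and $J\setminus A'$ are order ideals of $Q$. Lemma~\ref{lem:down} gives $m,a,a'\in D$ with
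\[
N(m)=J,\qquad N(a)=J\setminus A,\qquad N(a')=J\setminus A'.
\]
Writing $S(x)=I(x)\setminus I(m)$, we have
\[
S(u)=N(u)\setminus J,\qquad S(u')=N(u')\setminus J,\qquad S(a)=-A,\qquad S(a')=-A'.
\]
The first two sets lie in $\Phi^+$ and are disjoint by the definition of $J$. The last two lie in $-\Phi^+$ and are disjoint because $K\cap K'=\emptyset$. By Lemma~\ref{lem:four}, there is a chamber $z$ with
\[
S(z)\supseteq S(u)\cup S(a')\qquad\text{and}\qquad S(z)\cap\bigl(S(u')\cup S(a)\bigr)=\emptyset.
\]

Let $\alpha$ lie in a class of $K$. If $\alpha\notin J$, then $\alpha\in S(u)\subseteq I(z)$. If $\alpha\in J$, then $-\alpha\in S(a)$, so $-\alpha$ lies in neither $I(m)$ nor $S(z)$. Thus $-\alpha\notin I(z)$, and again $\alpha\in I(z)$.

Let $\alpha$ lie in a class of $K'$. If $\alpha\notin J$, then $\alpha\in S(u')$, so $\alpha$ lies in neither $I(m)$ nor $S(z)$. Thus $\alpha\notin I(z)$. If $\alpha\in J$, then $-\alpha\in S(a')\subseteq I(z)$, and again $\alpha\notin I(z)$.
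\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}{\rm(3)}]
Let $(p_C)$ and $(q_C)$ be families of nonnegative numbers, each supported on a face of $\Delta$, with $\sum_Cp_C\alpha_C=\sum_Cq_C\alpha_C$. We claim that $p=q$.

The sets $K:=\{C\mid p_C>q_C\}$ and $K':=\{C\mid p_C<q_C\}$ are disjoint faces of $\Delta$, and
\[
\sum_{C\in K}(p_C-q_C)\alpha_C=\sum_{C\in K'}(q_C-p_C)\alpha_C.
\]
Take the inner product with a point of the chamber $z$ from part (2). The left side is negative unless $K=\emptyset$, and the right side is positive unless $K'=\emptyset$. So both sets are empty, which proves the claim.

Splitting a linear relation into its positive and negative parts, the claim shows that the roots chosen from any face are linearly independent. It also shows that the cones of two faces meet exactly in the cone of their intersection, and that distinct faces have distinct cones and distinct sums. Part (1) completes the proof.
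\end{proof}

\begin{remark}
For a root system, $\Delta$ is the usual crossing complex of the median graph $G_D$ of \cite[Section 3]{GP}. The roots $\alpha_C$ lie in an open half-space, so slicing the fan embeds $\Delta$ in $\R^{r-1}$. This restricts the median graphs that occur in a given rank. In rank three, for instance, the crossing graph is planar.
\end{remark}

\section{Sizes of Condorcet domains}\label{sec:size}

In this section $\Phi$ is a crystallographic root system. By Theorem~\ref{thm:bijection}, it suffices to bound the size of a closed Condorcet domain $D$. The Weyl group acts transitively on chambers and preserves root-triples, so we may assume that $b$ is the fundamental chamber. In each class $C$ we choose a root $\alpha_C$ \emph{of least height}.

\subsection{Crossing classes in rank two}

\begin{lemma}\label{lem:ranktwo}
Suppose that $C$ and $C'$ cross, and let $U$ be the plane spanned by $\alpha_C$ and $\alpha_{C'}$. Then $\alpha_C$ and $\alpha_{C'}$ are the simple roots of the positive system $\Phi^+\cap U$. In particular $\langle\alpha_C,\alpha_{C'}\rangle\le0$.
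\end{lemma}
\begin{proof}
List $\Phi^+\cap U$ in angular order as $\gamma_1,\dots,\gamma_k$, so that $\alpha_C=\gamma_i$ and $\alpha_{C'}=\gamma_j$ with $i<j$. The simple roots are $\gamma_1$ and $\gamma_k$. For every chamber $w$, the set $N(w)\cap U$ is an initial or a final segment of this list.

Let $J$ be the order ideal of $Q$ generated by $C$ and $C'$. By Lemma~\ref{lem:down}, there are $u,u'\in D$ with $N(u)=J\setminus C'$ and $N(u')=J\setminus C$. Since $N(u)$ contains $\gamma_i$ but not $\gamma_j$, it contains $\gamma_1$ but not $\gamma_k$. In the same way, $N(u')$ contains $\gamma_k$ but not $\gamma_1$. Therefore
\[
\gamma_1\in N(u)\setminus N(u')=C\qquad\text{and}\qquad\gamma_k\in N(u')\setminus N(u)=C'.
\]
Every other root in the list is a combination of $\gamma_1$ and $\gamma_k$ with positive integer coefficients, so its height exceeds that of both. By the choice of $\alpha_C$ and $\alpha_{C'}$, we get $\alpha_C=\gamma_1$ and $\alpha_{C'}=\gamma_k$.
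\end{proof}

\subsection{Type $A$}

\begin{proof}[Proof of Theorem~\ref{thm:motzkin}]
The case $n=1$ is trivial. For $n\ge2$ take $\Phi^+=\{e_i-e_j\mid1\le i<j\le n\}$, and let $w\in D$. Two distinct positive roots with the same nonzero entry in some coordinate have inner product $1$. By Lemma~\ref{lem:ranktwo}, in each coordinate at most one of the roots $\alpha_C$ with $C\in K(w)$ has entry $1$, and at most one has entry $-1$. Hence $\sigma(w)\in\{-1,0,1\}^n$.

Every positive root has nonnegative partial sums and total sum $0$, so the same holds for $\sigma(w)$. Since $\sigma$ is injective by Theorem~\ref{thm:fan}, we obtain $|D|\le M_n$. Finally, a vector with sum $0$ is determined by its first $n-1$ entries, so $M_n\le3^{n-1}$.
\end{proof}

In the examples, $ij$ stands for $e_i-e_j$.

\begin{ex}
Consider the domain of tiling type from \cite[Section 4.3]{GP},
\[
D=\{1234,\,2134,\,1243,\,2143,\,2413,\,4213,\,2431,\,4231,\,4321\}.
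\]
Each positive root is a class, and the crossing pairs are $\{12,34\}$ and $\{13,24\}$. The values of $\sigma$ are $0$, the six positive roots, $(1,-1,1,-1)$ and $(1,1,-1,-1)$. These are all nine vectors counted by $M_4$.
\end{ex}

\begin{ex}
The domain $D=\{123,132,231,321\}$ has two classes, $\{12,13\}$ and $\{23\}$, and they cross. The roots of least height are $12$ and $23$, so $\sigma$ takes the values $0$, $12$, $23$ and $13$. Choosing $13$ in place of $12$ would still give a fan, but it would produce the value $(1,1,-2)$.
\end{ex}

\subsection{Types $B$ and $D$}

\begin{proof}[Proof of Theorem~\ref{thm:BD}]
In type $B_n$ the positive roots are $e_i$ and $e_i\pm e_j$ with $i<j$. Suppose that two distinct positive roots have the same nonzero entry in some coordinate. Then either their inner product is positive, or they are $e_i-e_j$ and $e_i+e_j$. In the second case their plane contains $e_i$ and $e_j$, so $e_i+e_j$ is not simple in it. Lemma~\ref{lem:ranktwo} excludes both cases for roots chosen from crossing classes. As before, $\sigma(w)$ lies in $\{-1,0,1\}^n$ and has nonnegative partial sums. Hence $|D|\le L_n$.

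By \cite[Section 4.3]{GP}, the order ideals of the heap of a reduced word for the longest element correspond bijectively to the elements of a Condorcet domain. In type $B_2$ the heap is a chain of four elements, which has $5=L_2$ ideals. In type $B_3$ take the reduced word $(s_1s_3s_2)^3$, where $s_1$ and $s_3$ commute. Its heap is an ordinal sum of antichains of sizes $2,1,2,1,2,1$, which has $13=L_3$ ideals.

In type $D_n$, each chamber $w$ has an index $j$ such that $|x_j|<|x_i|$ on $w$ for all $i\ne j$. Equivalently, $x_i-x_j$ and $x_i+x_j$ have the same sign for all $i\ne j$, and this is then the sign of $x_i$. So deleting the coordinate $x_j$ sends $w$ into a chamber $w'$ of type $B_{n-1}$, and $w'$ determines $w$ once $j$ is known.

Let $D^j$ be the set of elements of $D$ with index $j$, and take $u,v,w\in D^j$. By Lemma~\ref{lem:phi}, the majority of their inversion sets is $I(t)$ for a chamber $t$. The sign criterion shows that $t$ has index $j$, and that $I(t')$ is the majority of $I(u'),I(v'),I(w')$. By Lemma~\ref{lem:phi} again, the image of a nonempty $D^j$ is a Condorcet domain of type $B_{n-1}$. Thus $|D^j|\le L_{n-1}$ for each of the $n$ indices $j$.
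\end{proof}

\section{Deleting an alternative}\label{sec:delete}

Let $D$ be a closed Condorcet domain on $n\ge2$ alternatives, and write its elements as words $v=v_1\cdots v_n$. Deleting an alternative $x$ from every word gives a Condorcet domain $D_x$. The preimages of the elements of $D_x$ are the \emph{$x$-fibers}. We say that $x$ is \emph{right-blocked} in $v$ if no word in the $x$-fiber of $v$ has $x$ further to the right. We define \emph{left-blocked} in the same way.

Each pair $\{x,y\}$ splits $D$ into two parts, one possibly empty, according to the relative order of $x$ and $y$. Let $E(x,y)$ be the set of pairs that split $D$ into the same two parts. Two words of $D$ that disagree on $\{x,y\}$ disagree on every pair in $E(x,y)$.

\begin{lemma}\label{lem:star}
Suppose that $x$ is not right-blocked in $v$. Let $B$ be the shortest nonempty block of letters immediately after $x$ such that moving $x$ past $B$ gives a word $u\in D$. Then $E(x,y)=\{\{x,y'\}\mid y'\in B\}$ for every $y\in B$. The mirror statement holds if $x$ is not left-blocked.
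\end{lemma}
\begin{proof}
The words $u$ and $v$ disagree exactly on the pairs $\{x,y'\}$ with $y'\in B$, so $E(x,y)$ contains no other pair. Suppose that $\{x,y\}$ and $\{x,y'\}$ split $D$ differently, where $y,y'\in B$. Then some $w\in D$ agrees with $u$ on one of these pairs and with $v$ on the other. The majority order of $u,v,w$ belongs to $D$, lies in the $x$-fiber of $v$, and places $x$ between $y$ and $y'$. This contradicts the minimality of $B$.
\end{proof}

For $1\le i<n$, let $\delta(v,i)\in\{0,1,2\}$ be the number of true statements among ``$v_i$ is right-blocked in $v$'' and ``$v_{i+1}$ is left-blocked in $v$''. In each $x$-fiber, $x$ is right-blocked in exactly one word and left-blocked in exactly one word. Also, $v_1$ is always left-blocked and $v_n$ is always right-blocked. Therefore
\begin{equation}\label{eq:count}
2\sum_x|D_x|=2|D|+\sum_{v\in D}\sum_{i=1}^{n-1}\delta(v,i).
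\end{equation}

Call $(v,i)$ \emph{rigid} if exchanging $v_i$ and $v_{i+1}$ gives a word outside $D$. If $(v,i)$ is not rigid, then $E(v_i,v_{i+1})$ consists of a single pair. If $(v,i)$ is rigid, we regard $E(v_i,v_{i+1})$ as a graph, and Lemma~\ref{lem:star} gives two facts.
\begin{itemize}
\item[(R)] If $v_i$ is not right-blocked, then $E(v_i,v_{i+1})$ is a star with center $v_i$ and at least two edges, one of which is $\{v_i,v_{i+2}\}$.
\item[(L)] If $v_{i+1}$ is not left-blocked, then $E(v_i,v_{i+1})$ is a star with center $v_{i+1}$ and at least two edges, one of which is $\{v_{i-1},v_{i+1}\}$.
\end{itemize}
A star with at least two edges has only one center. Hence $\delta(v,i)\ge1$ whenever $(v,i)$ is rigid.

\begin{lemma}\label{lem:window}
For $1\le i\le n-2$ we have $\sum_{v\in D}\bigl(\delta(v,i)+\delta(v,i+1)\bigr)\ge|D|$.
\end{lemma}
\begin{proof}
Join two words of $D$ if they differ by exchanging the letters in positions $i,i+1$ or in positions $i+1,i+2$. Each component of this graph lies in a hexagon, formed by the six orders of the three letters in these positions. Any five of the six orders include three cyclic shifts of one order, which a Condorcet domain cannot contain. So each component is a path with $k\le4$ vertices. It has exactly two rigid pairs $(v,j)$ with $j\in\{i,i+1\}$.

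It suffices to show that the two rigid pairs contribute at least $k$ to the sum. This is clear for $k\le2$.

Suppose that $k=3$. Displaying only the three positions, we may write the path as $abc$, $bac$, $bca$. The rigid pairs are the adjacent letters $bc$ in $abc$ and in $bca$. The two edges show that $E(a,b)$ and $E(a,c)$ are singletons, so neither $\{a,b\}$ nor $\{a,c\}$ lies in $E(b,c)$. By (L), $c$ is left-blocked in $abc$, and by (R), $b$ is right-blocked in $bca$. In addition, $b$ is right-blocked in $abc$ or $c$ is left-blocked in $bca$. Otherwise $E(b,c)$ would be a star with at least two edges centered at both $b$ and $c$. So the contribution is at least $3$.

Suppose that $k=4$. Each pair $\{x,y\}$ among the three letters is exchanged along an edge of the path, so each $E(x,y)$ is a singleton. By (R) and (L), both rigid pairs have $\delta=2$, and the contribution is $4$.
\end{proof}

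\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $D$ be a Condorcet domain of size $f(n)$. It is closed by Theorem~\ref{thm:bijection}. Sum the inequality of Lemma~\ref{lem:window} over $i$. Each $\delta(v,j)$ is counted at most twice, so the double sum in \eqref{eq:count} is at least $(n-2)|D|/2$. Consequently
\[
n\,f(n-1)\ \ge\ \sum_x|D_x|\ \ge\ |D|+\frac{n-2}{4}\,|D|\ =\ \frac{n+2}{4}\,f(n).\qedhere
\]
\end{proof}

\end{document}
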